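# The multiple futile cycle at enzyme saturation: 2n−1 steady states, n stable states, oscillations and chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass-action model of sequential, distributive phosphorylation at $n$ sites. We prove that its maximal number of positive steady states is $2n-1$, and that its maximal number of asymptotically stable steady states is $n$. For every $n\ge3$ we also prove that it admits stable periodic orbits and Smale horseshoes. The proofs adapt the saturation limit for Michaelis–Menten kinetics that Niethammer, Röger and Velázquez used to study cell polarization.

## 1. The problem and the results

The $n$-site cycle, or multiple futile cycle, is the reaction network

$$S_{i-1}+E\ \underset{b_i}{\overset{a_i}{\rightleftharpoons}}\ Y_i\xrightarrow{c_i}S_i+E,\qquad S_i+F\ \underset{\beta_i}{\overset{\alpha_i}{\rightleftharpoons}}\ Z_i\xrightarrow{\gamma_i}S_{i-1}+F,\qquad 1\le i\le n.$$

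All $6n$ rate constants are positive. We use the same letters for species and concentrations. Quantities whose index is out of range are zero. Put

$$T_i=S_i+Y_{i+1}+Z_i\quad(0\le i\le n),\qquad J_i=c_iY_i-\gamma_iZ_i\quad(1\le i\le n).$$

The mass-action equations are

$$\dot T_i=J_i-J_{i+1},\qquad \dot Y_i=a_iS_{i-1}E-(b_i+c_i)Y_i,\qquad \dot Z_i=\alpha_iS_iF-(\beta_i+\gamma_i)Z_i,\tag{1}$$

together with conservation of the totals

$$E_{\rm tot}=E+\sum Y_i,\qquad F_{\rm tot}=F+\sum Z_i,\qquad S_{\rm tot}=\sum T_i.$$

The nonnegative states with given positive totals form a *class*, which is a compact polytope of dimension $3n$. Counts of steady states, stability and hyperbolicity always refer to one class. *Parameters* means rate constants and totals.

### Previous results

**Number of steady states.** Wang and Sontag [WS] proved that a class never contains more than $2n-1$ positive steady states, and that $2\lfloor n/2\rfloor+1$ can occur. See also [TG, GRPD]. Flockerzi, Holstein and Conradi [FHC] attained $2n-1$ for $n=3,4$. Feliu and Kaihnsa [FK] list the maximal number for general $n$ as one of two main open questions about these networks. The 2026 paper [RB] still records sharpness only for $n\le4$.

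**Stable steady states.** Feliu, Rendall and Wiuf [FRW] proved that $\lfloor n/2\rfloor+1$ stable steady states can coexist, as predicted by Thomson and Gunawardena [TG].

**Oscillations.** For $n=1$ every solution converges [AS]. For $n=2$, Vassena [V] recently proved that Hopf bifurcations are impossible. Oscillations are known in other phosphorylation networks, such as cascades [HR] and mixed mechanisms [CMS]. I know of no earlier proof of a periodic orbit of (1) for any $n$.

### New results

**Theorem 1.** Let $n\ge2$.

(a) There are rate constants for which the class $E_{\rm tot}=F_{\rm tot}=1$, $S_{\rm tot}=2$ contains exactly $2n-1$ positive steady states, all hyperbolic. Of these, $n$ are asymptotically stable and $n-1$ have exactly one unstable eigenvalue. Their ratios $E/F$ can be placed arbitrarily close to any prescribed numbers $0<x_1<\dots<x_{2n-1}$. This configuration persists on an open set of parameters.

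(b) No choice of parameters gives more than $n$ asymptotically stable steady states in a class.

For the second theorem we name two properties.

- **(H)** A one-parameter family has a *supercritical Hopf bifurcation*: a simple pair of eigenvalues crosses the imaginary axis transversally, all other eigenvalues have negative real part, and the first Lyapunov coefficient is negative.
- **(C)** A vector field has a hyperbolic periodic orbit with a transverse homoclinic orbit.

**Theorem 2.** Let $n\ge3$. The following hold within the positive orthant.

(a) System (1) has property (H) along a smooth curve of parameters. Hence it has a hyperbolic attracting periodic orbit on a nonempty open set of parameters.

(b) System (1) has property (C) on a nonempty open set of parameters. Hence it has a horseshoe, infinitely many periodic orbits and positive topological entropy there.

Together with [AS] and [V], this shows that three is the least number of sites that permits a Hopf bifurcation.

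### The idea

Niethammer, Röger and Velázquez [NRV] rescale a Michaelis–Menten rate to the form $U/(\varepsilon+U)$ and let $\varepsilon\to0$ at fixed rescaled mass. Where $U>0$, the rate becomes constant. Where $U$ vanishes, the fraction survives as a multiplier determined by the constraints. A critical mass decides whether the second phase occurs.

We apply this limit procedure to (1). When the Michaelis constants are small, free enzyme and free substrate exclude each other. Since

$$\sum S_i-(E+F)=S_{\rm tot}-E_{\rm tot}-F_{\rm tot},$$

the critical mass is $S_{\rm tot}=E_{\rm tot}+F_{\rm tot}$. At this mass all free concentrations tend to zero in our construction, and $E/F$ survives as a multiplier enforcing enzyme conservation. We arrange that the limit problem has a curve of steady states. The first correction in $\varepsilon$ then selects $2n-1$ points on it. By contrast, the usual regime of small enzyme totals allows at most $n+1$ steady states [WS].

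For Theorem 2 we use, as in [NRV], linear activation and saturated deactivation.

Only the method of [NRV] is used, not its theorems. Saturation in futile cycles goes back to Goldbeter and Koshland [GK], and the variables $T_i$ are those of the total quasi-steady-state approximation [BBS].

## 2. A standard lifting lemma

**Lemma 3.** Consider

$$\dot z=f(z,v,\delta),\qquad \delta^m\dot v=g(z,v,\delta),$$

where $m\ge1$ is an integer and $f,g$ are smooth up to $\delta=0$. They may also depend smoothly on a bifurcation parameter. Suppose that $g(z,h(z),0)=0$ for a smooth function $h$, and that all eigenvalues of $g_v(z,h(z),0)$ have negative real part. Call $\dot z=f(z,h(z),0)$ the reduced system. Then, for small $\delta>0$:

1. A hyperbolic equilibrium of the reduced system continues to a locally unique hyperbolic equilibrium of the full system, with the same number of unstable eigenvalues.
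2. If the reduced system has (H) or (C), so does the full system. The orbits concerned lie close to the graph of $h$.

The same holds for regular perturbations, in which $v$ is absent.

*Proof.* In the time $t/\delta^m$, the graph of $h$ is a normally attracting manifold of equilibria at $\delta=0$. Fix a compact set of values of $z$ and a large finite $r$. Fenichel's theorem [F] gives a locally invariant attracting graph $v=h(z,\delta)$ over this set, of class $C^r$ in all variables, with an invariant family of stable fibres. The vector field on the graph converges in $C^r$ to the reduced field.

Hyperbolic equilibria, (H) and (C) involve only compact sets and persist under $C^r$-small perturbations. So they hold on the graph. The normal directions add only contraction. The stable manifold of a periodic orbit contains the fibres over its stable manifold within the graph, so transversality also holds in the full space. ∎

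This way of lifting dynamics is also used in [FRW, HR].

## 3. Proof of Theorem 1

### 3.1. A polynomial identity

Fix $0<x_1<\dots<x_{2n-1}$. The next lemma splits a real-rooted polynomial into even and odd parts, as in Newman's rational approximation of $|t|$ [N].

**Lemma 4.** There are real polynomials $B(x)=\sum_{i=1}^nB_ix^{i-1}$ and $Q(x)=\sum_{i=1}^nQ_ix^{i-1}$ with all $B_i>0$, and a number $\tau>0$, such that for $x>0$

$$\varphi(x):=\frac{x-1}{\sqrt x}+\frac{Q(x)}{B(x)}=\frac{\sqrt x+\tau}{\sqrt x\,B(x)}\prod_{j=1}^{2n-1}\big(\sqrt x-\sqrt{x_j}\big).\tag{2}$$

In particular $\varphi(x_j)=0$ and $(-1)^{j-1}\varphi'(x_j)>0$.

*Proof.* Write

$$\prod_j(\sqrt{x_j}-t)=\sum_{k=0}^{2n-1}(-1)^k\sigma_kt^k=e(t^2)-t\,o(t^2),$$

where $e(x)=\sum_{i=0}^{n-1}\sigma_{2i}x^i$ and $o(x)=\sum_{i=0}^{n-1}\sigma_{2i+1}x^i$. The $\sigma_k$ are positive. By Newton's inequalities, $\sigma_{k-1}/\sigma_k$ is strictly increasing in $k$.

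Put $\tau=o(1)/e(1)$ and write $\tau e(x)-x\,o(x)=\sum_{i=0}^ng_ix^i$. Then $g_0>0>g_n$ and $\sum g_i=0$. Moreover

$$g_i=\sigma_{2i}\Big(\tau-\frac{\sigma_{2i-1}}{\sigma_{2i}}\Big)\qquad(0<i<n).$$

Thus the sequence $(g_i)$ changes sign exactly once. Its partial sums $B_i=g_0+\dots+g_{i-1}$ are therefore positive for $1\le i\le n$, and they satisfy $(1-x)B=\tau e-xo$. With $Q=\tau o-e$ we obtain

$$(t+\tau)\prod_j(\sqrt{x_j}-t)=(1-t^2)B(t^2)-tQ(t^2).$$

Divide by $-tB(t^2)$ and put $t=\sqrt x$. Since the product has an odd number of factors, this gives (2). ∎

For example, $(x_1,x_2,x_3)=(\tfrac14,1,4)$ gives $B=1+x$ and $Q=\tfrac52(1-x)$.

### 3.2. The rate constants and the steady states

Let $\varepsilon>0$ be small, and put

$$A_i=B_i+\varepsilon Q_i>0\quad(1\le i\le n),\qquad P_i=B_i+B_{i+1}>0\quad(0\le i\le n).$$

Then $\sum P_ix^i=(1+x)B(x)$. The Michaelis constants will be

$$K_i=\varepsilon^2P_{i-1}/A_i,\qquad L_i=\varepsilon^2P_i/B_i.$$

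For positive $\gamma_1,\dots,\gamma_n$ and small $\mu>0$, all chosen in §3.5, set

$$c_i=\gamma_i\frac{B_i}{A_i},\quad a_i=\frac1{\mu K_i},\quad b_i=\frac1\mu-c_i,\quad \alpha_i=\frac1{\mu L_i},\quad \beta_i=\frac1\mu-\gamma_i.$$

Use the coordinates $W_i=T_i+\dots+T_n$ for $1\le i\le n$, and put $R_i=Z_i-(B_i/A_i)Y_i$. Then (1) becomes

$$\dot W_i=-\gamma_iR_i,\qquad \mu\dot Y_i=\frac{S_{i-1}E}{K_i}-Y_i,\qquad \mu\dot Z_i=\frac{S_iF}{L_i}-Z_i.\tag{3}$$

The steady states do not depend on the $\gamma_i$ or on $\mu$. Substitution shows that for all $x,f>0$ the point

$$E=\varepsilon xf,\quad F=\varepsilon f,\quad S_i=\frac{\varepsilon fP_ix^i}{B(x)},\quad Y_i=\frac{f^2A_ix^i}{B(x)},\quad Z_i=\frac{f^2B_ix^i}{B(x)}\tag{4}$$

is a steady state. It satisfies $\sum S_i=E+F$, so it has critical mass:

$$S_{\rm tot}=E_{\rm tot}+F_{\rm tot}=\varepsilon(1+x)f+xf^2\Big(2+\varepsilon\frac{Q(x)}{B(x)}\Big).$$

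Let $f_\varepsilon(x)$ be the unique positive $f$ for which this equals $2$. It is smooth up to $\varepsilon=0$, and $f_0(x)=x^{-1/2}$. Let $\mathcal C_\varepsilon$ be the curve (4) with $f=f_\varepsilon(x)$. Along this curve,

$$E_{\rm tot}-F_{\rm tot}=\varepsilon\varphi_\varepsilon(x),\qquad \varphi_\varepsilon(x):=(x-1)f_\varepsilon+xf_\varepsilon^2\,\frac{Q(x)}{B(x)}.\tag{5}$$

We have $\varphi_0=\varphi$. By Lemma 4 and the implicit function theorem, for small $\varepsilon$ the function $\varphi_\varepsilon$ has zeros $x_j^\varepsilon\to x_j$ with

$$(-1)^{j-1}\varphi_\varepsilon'(x_j^\varepsilon)>0,\qquad 1\le j\le 2n-1.\tag{6}$$

These give $2n-1$ distinct positive steady states with totals $(1,1,2)$. By the upper bound of [WS], there are no others. It remains to determine their stability.

### 3.3. The saturation limit

We first check that $(Y,Z)$ are stable fast variables in (3). Fix $W$ and the totals, and denote first variations by primes. Then

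$$S_i'=-Y_{i+1}'-Z_i',\qquad E'=-\sum Y_i',\qquad F'=-\sum Z_i'.$$

At a positive zero of the fast right-hand sides, their variations are

$$Y_i\Big(\frac{S_{i-1}'}{S_{i-1}}+\frac{E'}E-\frac{Y_i'}{Y_i}\Big),\qquad Z_i\Big(\frac{S_i'}{S_i}+\frac{F'}F-\frac{Z_i'}{Z_i}\Big).$$

So the fast Jacobian is $-\operatorname{diag}(Y,Z)\,N$, where $N$ is the matrix of the positive definite form $\sum_X(X')^2/X$, summed over all species $X$. Its eigenvalues are negative. Lemma 3 therefore applies near each steady state, with small parameter $\mu$.

Next we describe the reduced system in a way that is regular at $\varepsilon=0$. Put $u_i=A_{i+1}/P_i$ and $v_i=B_i/P_i$, so that $u_n=v_0=0$. With $E=\varepsilon xf$ and $F=\varepsilon f$, the fast equilibrium conditions are the Michaelis–Menten relations

$$(S_i,\,Y_{i+1},\,Z_i)=\frac{T_i}{\varepsilon+(u_ix+v_i)f}\,\big(\varepsilon,\ u_ixf,\ v_if\big).\tag{7}$$

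The critical mass condition $\sum S_i=E+F$ becomes

$$\sum_{i=0}^n\frac{T_i}{\varepsilon+(u_ix+v_i)f}=(1+x)f.\tag{8}$$

Let all $T_i$ be positive, with $\sum T_i=2$. The left side of (8) has negative derivative in $f$, and the right side increases from $0$ to $\infty$. So (8) has a unique positive solution $f$, smooth in $(T,x,\varepsilon)$ up to and including $\varepsilon=0$.

Put $\theta=\log x$. Through (7) and (8), the quantities $R_i$ and

$$G:=E+\sum Y_i-1$$

are smooth functions of $(W,\theta,\varepsilon)$. Since $E_{\rm tot}+F_{\rm tot}=2$, we have $G=\frac12(E_{\rm tot}-F_{\rm tot})$. Our class is given by $G=0$.

At $\varepsilon=0$, put $p_i=u_ix/(u_ix+v_i)$. Then

$$Y_{i+1}=p_iT_i,\qquad Z_i=(1-p_i)T_i,\qquad G=\sum p_iT_i-1,\qquad G_\theta=\sum p_i(1-p_i)T_i>0.$$

The last inequality uses $n\ge2$. Thus, for small $\varepsilon$ and near each of our steady states, the constraint $G=0$ determines the multiplier $\theta$ as a function of $W$. The Jacobian of the reduced system is $-\Gamma M$, where

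$$\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_n),\qquad M=R_W-\frac{R_\theta\,G_W}{G_\theta}.$$

The matrix $M$ does not depend on $\Gamma$.

### 3.4. The leading principal minors

**Lemma 5.** Let $\Delta_1,\dots,\Delta_n$ be the leading principal minors of $M$ at the $j$-th steady state. For small $\varepsilon>0$,

$$\Delta_1,\dots,\Delta_{n-1}>0,\qquad (-1)^{j-1}\Delta_n>0.$$

*Proof.* As $\varepsilon\to0$, the steady state tends to a point with

$$Y_i=Z_i=y_i:=\frac{B_ix_j^{i-1}}{B(x_j)}>0,\qquad T_i=y_i+y_{i+1}>0.$$

At this limit point, a variation of $W$ with $\theta$ fixed gives

$$R_i'=y_i\Big(\frac{T_i'}{T_i}-\frac{T_{i-1}'}{T_{i-1}}\Big),\qquad T_i'=W_i'-W_{i+1}',\qquad W_0'=W_{n+1}'=0.$$

Hence $R_W=\operatorname{diag}(y)H$, where $H$ is the matrix of the positive definite form $\sum_{i=0}^n(T_i')^2/T_i$. All leading principal minors $\rho_m$ of $R_W$ are therefore positive, and they remain so for small $\varepsilon$.

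Compute the determinant of $\partial(R_1,\dots,R_m,G)/\partial(W_1,\dots,W_m,\theta)$ by each of its two Schur complements. This gives

$$G_\theta\,\Delta_m=\rho_m\,D_m,\tag{9}$$

where $D_m$ is the value of $G'$ for the unique variation satisfying

$$\theta'=1,\qquad R_1'=\dots=R_m'=0,\qquad W_i'=0\ \ (i>m).$$

So $\Delta_m$ has the sign of $D_m$.

*The case $m<n$.* By continuity it suffices to prove $D_m>0$ at the limit point, where $\varepsilon=0$. Put $\eta_i=Y_i'/y_i$. For $1\le i\le m$ we have $Z_i'=Y_i'$, and $Y_{i+1}/Z_i$ is a constant multiple of $e^\theta$. Therefore

$$\eta_{i+1}=\eta_i+1\qquad(1\le i\le m).$$

Also $T_0'+\dots+T_m'=-W_{m+1}'=0$, which reads

$$2\sum_{i=1}^my_i\eta_i+y_{m+1}\eta_{m+1}=0.$$

The numbers $\eta_1<\dots<\eta_{m+1}$ thus have a vanishing positively weighted sum, so $\eta_{m+1}>0$. For $i>m$ we have $T_i'=0$, hence $Y_{i+1}'=p_i(1-p_i)T_i\ge0$. It follows that

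$$D_m=\sum_{i=1}^nY_i'\ \ge\ \sum_{i=1}^{m+1}y_i\eta_i=\tfrac12\,y_{m+1}\eta_{m+1}>0.$$

*The case $m=n$.* Keep $\varepsilon>0$. The curve $\mathcal C_\varepsilon$ satisfies (7), (8) and $R=0$, so the variation in question is its tangent vector. By (5),

$$D_n=\frac{\varepsilon}{2}\,x\,\frac{d\varphi_\varepsilon}{dx}\Big|_{x=x_j^\varepsilon}.$$

By (6), this has sign $(-1)^{j-1}$. ∎

### 3.5. Choice of time scales

Fix $\varepsilon$ so that Lemma 5 holds at all $2n-1$ steady states. Following the diagonal stabilization argument of Fisher and Fuller [FF], take $\gamma_i=\delta^{i-1}$. Expansion in principal minors gives, with $\Delta_0=1$,

$$\det(\lambda I-\Gamma M)=\sum_{r=0}^n(-1)^r\,\delta^{r(r-1)/2}\big(\Delta_r+O(\delta)\big)\lambda^{n-r}.$$

Fix $1\le m\le n$ and substitute $\lambda=\delta^{m-1}\zeta$. The exponent of $\delta$ in term $r$ is $r(r-1)/2+(m-1)(n-r)$. It is smallest exactly at $r=m-1$ and $r=m$. After division by this power of $\delta$, the polynomial converges to

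$$\pm\,\zeta^{n-m}(\Delta_{m-1}\zeta-\Delta_m).$$

The simple nonzero root persists. So for small $\delta$ the $n$ eigenvalues of $\Gamma M$ are real and equal to

$$\delta^{m-1}\Big(\frac{\Delta_m}{\Delta_{m-1}}+o(1)\Big),\qquad 1\le m\le n.$$

Choose one $\delta$ that works at all $2n-1$ steady states. By Lemma 5, $-\Gamma M$ has $n$ negative eigenvalues when $j$ is odd. It has $n-1$ negative eigenvalues and one positive eigenvalue when $j$ is even.

Finally choose $\mu$ so small that all $b_i,\beta_i$ are positive and Lemma 3 applies at each steady state. The $n$ states with odd $j$ are then hyperbolic sinks of (1). The other $n-1$ are hyperbolic with one unstable eigenvalue. Hyperbolic equilibria persist under small changes of parameters, and [WS] excludes additional ones. This proves Theorem 1(a). ∎

### 3.6. At most n stable states

Now let the parameters be arbitrary, and let $\mathcal X$ be the vector field on a class.

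There is no steady state on the boundary. Indeed, at a steady state $E=0$ would force all $Y_i=0$, contradicting $E_{\rm tot}>0$. Likewise $F>0$. The steady-state equations then make all $S_i,Y_i,Z_i$ positive multiples of $S_0$, and $S_{\rm tot}>0$ gives $S_0>0$.

The class is compact, convex and forward invariant. Hence $-\mathcal X$ has Brouwer degree $1$ on its interior.

The $3n$ equations $\dot Y_i=J_i=\dot Z_i=0$ have independent differentials on the positive orthant. In fact their Jacobian with respect to $Y_1,Z_1,S_1,\dots,Y_n,Z_n,S_n$ is triangular with nonzero diagonal. By Sard's theorem, all steady states are therefore nondegenerate for almost all totals. For such totals, let $N_\pm$ be the number of zeros of $-\mathcal X$ with index $\pm1$. Then

$$N_+-N_-=1,\qquad N_++N_-\le2n-1,$$

so $N_+\le n$.

An asymptotically stable equilibrium is an isolated zero of $-\mathcal X$ of index $+1$ [KZ, §52]. After a small generic change of the totals, each such equilibrium leaves at least one nearby zero of index $+1$. So there are at most $n$ of them. This proves Theorem 1(b). ∎

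## 4. Proof of Theorem 2

Auxiliary letters from Section 3 are reused here with new meanings.

### 4.1. Reduction to three equations

For positive constants $p,\nu,\kappa,k,\ell$, consider

$$\dot u=p(1-ur),\qquad \dot y=\nu(r-y),\qquad \dot w=\kappa\Big(y-\frac wr\Big),\tag{10}$$

where $r$ is the affine function defined by

$$(r-1)+\frac\ell p(u-1)+\frac k\nu(y-1)+\frac k\kappa(w-1)=0.\tag{11}$$

We work in the region $u,y,w,r>0$. The point $u=y=w=r=1$ is an equilibrium. Differentiating (11) gives

$$\dot r=\ell(ur-1)-k\Big(r-\frac wr\Big).\tag{12}$$

**Proposition 6.** Let $n\ge3$. If (10) has (C) for some constants, or (H) along a smooth curve of constants, then (1) has the same property in the positive orthant.

*Proof.* We pass from (1) to (10) by four limits, each covered by Lemma 3. The total $S_{\rm tot}$ is unchanged throughout.

*Step 1: abundant kinase and scarce phosphatase.* Fix positive numbers $h_i,c_i,d_i,L_i$. Set

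$$E_{\rm tot}=\frac1\varepsilon,\quad F_{\rm tot}=\varepsilon,\quad a_i=\varepsilon h_i,\quad b_i=\varepsilon,\quad \beta_i=\gamma_i=\frac{d_i}\varepsilon,\quad \alpha_i=\frac{2d_i}{\varepsilon L_i},$$

and write $Z_i=\varepsilon z_i$. The slow variables are $(T,Y)$, and $S_i=T_i-Y_{i+1}-\varepsilon z_i$. Their equations are smooth at $\varepsilon=0$, since $a_iE=h_i(1-\varepsilon\sum Y_j)$ and $J_i=c_iY_i-d_iz_i$. The fast equations are

$$\varepsilon\dot z_i=2d_i\Big[\frac{S_i}{L_i}\Big(1-\sum_jz_j\Big)-z_i\Big].$$

At $\varepsilon=0$ their Jacobian is

$$-\operatorname{diag}(2d_iS_i/L_i)\,\big(\operatorname{diag}(L_i/S_i)+\mathbf 1\mathbf 1^{\mathsf T}\big),$$

which has negative eigenvalues. Their equilibrium is

$$z_i=\frac{S_i/L_i}{1+\sum_{j\ge1}S_j/L_j}.$$

*Step 2: saturation of the phosphatase by $S_2$.* Given $V_i>0$, take $L_2=\rho$, $L_i=1$ for $i\ne2$, and $d_i=V_iL_i/\rho$. As $\rho\to0$,

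$$d_iz_i=\frac{V_iS_i}{S_2+\rho\big(1+\sum_{j\ge1,\,j\ne2}S_j\big)}\ \longrightarrow\ \frac{V_iS_i}{S_2}.$$

This is a regular perturbation on $S_2>0$. The limit system, in which $T_i=S_i+Y_{i+1}$, is

$$\dot T_i=J_i-J_{i+1},\qquad J_i=c_iY_i-\frac{V_iS_i}{S_2},\qquad \dot Y_i=h_iS_{i-1}-c_iY_i.$$

*Step 3: elimination of $Y_1$, $Y_2$ and the sites beyond the third.* Take $c_i=1/\delta$ for $i\ne3$. For $i\ge4$ take $h_i=1$ and $V_i=1/\delta$. Write

$$Y_1=\delta y_1,\qquad Y_2=\delta y_2,\qquad Y_i=\delta^{i-3}y_i,\quad S_i=\delta^{i-3}s_i\quad(i\ge4),$$

and put $s_i=S_i$ for $i\le3$. The slow variables are $T_0,T_1,T_2,Y_3$, and $S_3$ is determined by $S_{\rm tot}$. The fast equations are

$$\delta\dot y_i=h_is_{i-1}-y_i\quad(i\ne3),\qquad \delta\dot s_i=y_i-\frac{s_i}{S_2}+\delta\Big(\frac{s_{i+1}}{S_2}-h_{i+1}s_i\Big)\quad(i\ge4).$$

In the order $y_1,y_2,y_4,s_4,y_5,s_5,\dots$, their Jacobian at $\delta=0$ is triangular with negative diagonal. Their equilibrium is positive. The reduced system has

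$$J_1=h_1S_0-\frac{V_1S_1}{S_2},\qquad J_2=h_2S_1-V_2,\qquad J_3=c_3Y_3-\frac{V_3S_3}{S_2},$$

and $S_0+S_1+S_2+Y_3+S_3=S_{\rm tot}$.

*Step 4: elimination of $S_1$.* With a new small parameter $\delta$, take $h_1=1/\delta$, $V_1=1/\delta^2$ and $h_2=p/\delta$. Write $S_1=\delta s$ and $U=S_0+S_1$. The slow variables are $U,Y_3,S_3$, and

$$\dot U=V_2-ps,\qquad \delta^2\dot s=U-\frac{s}{S_2}-\delta\,(s+ps-V_2).$$

At $\delta=0$ the fast equilibrium is $s=US_2>0$, with eigenvalue $-1/S_2$. The reduced system is

$$\dot U=V_2-pUS_2,\qquad \dot Y_3=h_3S_2-c_3Y_3,\qquad \dot S_3=c_3Y_3-\frac{V_3S_3}{S_2},$$

with $U+S_2+Y_3+S_3=S_{\rm tot}$. Now choose

$$V_2=\ell,\quad h_3=k,\quad c_3=\nu,\quad V_3=\kappa,\quad S_{\rm tot}=1+\frac\ell p+\frac k\nu+\frac k\kappa.$$

The substitution $U=\ell u/p$, $S_2=r$, $Y_3=ky/\nu$, $S_3=kw/\kappa$ gives exactly (10)–(11).

Apply Lemma 3 to Steps 4, 3, 2 and 1, in that order, fixing each small parameter before choosing the next. All resulting rate constants are positive. In each step the fast equilibrium is positive, and in Step 1 it also satisfies $\sum z_i<1$. Hence all concentrations are positive on the lifted orbits. ∎

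### 4.2. A supercritical Hopf bifurcation

In (10) take $p=k=1$, $\nu=1/\delta$ and $\kappa=\delta$, with $\ell$ as the bifurcation parameter. Use $(u,r,y)$ as coordinates. By (11),

$$w=1-\delta\big[(r-1)+\ell(u-1)+\delta(y-1)\big].$$

The variable $y$ is fast and stable, since $\delta\dot y=r-y$. By (12), the reduced system is

$$\dot u=1-ur,\qquad \dot r=\ell(ur-1)-r+\frac1r.$$

In the coordinates $q=\log r$ and $v=r+\ell u$, it reads

$$\dot q=v-e^q-\ell e^{-q}-1+e^{-2q},\qquad \dot v=-2\sinh q.$$

This is the Liénard equation

$$\ddot q+\big(e^q-\ell e^{-q}+2e^{-2q}\big)\dot q+2\sinh q=0.$$

Its characteristic polynomial at the origin is $\lambda^2+(3-\ell)\lambda+2$. So a simple pair of eigenvalues crosses the imaginary axis transversally at $\ell=3$.

At $\ell=3$ the damping coefficient is $3q^2+O(q^3)$, and therefore

$$\ddot q+2q=-3q^2\dot q-\tfrac13q^3+O\big(|(q,\dot q)|^4\big).$$

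There are no quadratic terms. The first Lyapunov coefficient is thus a positive multiple of the mean of $\dot q\,(-3q^2\dot q-\tfrac13q^3)$ along $q=\cos(\sqrt2\,t)$. This mean is $-3\langle q^2\dot q^2\rangle<0$.

So (H) holds for the planar system. Lemma 3 transfers it to (10), and Proposition 6 transfers it to (1). This proves Theorem 2(a). ∎

### 4.3. A horseshoe

We use two published results.

- **Wilczak [W].** There is $c>0$ for which the Michelson equation
$$\xi'''+\xi'+\tfrac12\xi^2=c^2\tag{13}$$
has homoclinic orbits to its equilibria $\xi=\pm\sqrt2\,c$. The proof uses interval arithmetic. It is the only computer-assisted input to our proofs.
- **Shilnikov [S].** Suppose a smooth vector field in $\mathbb R^3$ has a homoclinic orbit to an equilibrium with eigenvalues $\lambda_0$ and $\sigma\pm i\omega$, where $\omega\ne0$, $\lambda_0\sigma<0$ and $|\sigma|<|\lambda_0|$. Then it has a suspended hyperbolic horseshoe, and hence property (C).

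The characteristic polynomials of (13) at its equilibria are $\lambda^3+\lambda\pm\sqrt2c$. Each has one real root $\lambda_0\ne0$ and a nonreal pair with real part $-\lambda_0/2$. So (13) has (C) for Wilczak's value of $c$, which we now fix.

We obtain (13) as a rescaling limit of (10) near a triple zero eigenvalue. This route to chaos is known, see Ibáñez and Rodríguez [IR], and we verify it directly for (10).

**The linear part.** The linearization of (10) at $(1,1,1)$ is

$$\dot{\tilde u}=-p(\tilde u+\tilde r),\qquad \dot{\tilde y}=\nu(\tilde r-\tilde y),\qquad \dot{\tilde w}=\kappa(\tilde y-\tilde w+\tilde r).$$

Using (11), its characteristic polynomial is

$$\chi(\lambda)=(\lambda+p-\ell)(\lambda+\nu)(\lambda+\kappa)+k(\lambda+p)(2\lambda+2\nu+\kappa).$$

Fix $\nu=3$ and $\kappa=2$. Then

$$\chi(\lambda)=(\lambda+p-\ell)(\lambda+2)(\lambda+3)+(2k\lambda+2kp)(\lambda+4).$$

Write $\pi=(p,k,\ell)$. At $\pi_0=\big(\tfrac{42}{23},\tfrac{23}2,\tfrac{686}{23}\big)$ we get

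$$\chi(\lambda)=(\lambda-28)(\lambda^2+5\lambda+6)+(23\lambda+42)(\lambda+4)=\lambda^3.$$

The polynomials $(\lambda+2)(\lambda+3)$, $\lambda(\lambda+4)$ and $\lambda+4$ form a basis of the polynomials of degree at most two. The map $\pi\mapsto(p-\ell,2k,2kp)$ is a local diffeomorphism at $\pi_0$. Hence there is a smooth curve $\pi_\delta$ of positive parameters through $\pi_0$ along which

$$\chi(\lambda)=\lambda^3+\delta^2\lambda+\sqrt2\,c\,\delta^3.\tag{14}$$

**A scalar equation.** Put $q=u-1$. By (11), the functions $(u,r,w)$ are affine coordinates. At the equilibrium, (10) and (12) give

$$dq=du,\qquad d\dot q=-p(du+dr),\qquad d\ddot q\equiv-pk\,dw\pmod{du,\ dr}.$$

So $(q,\dot q,\ddot q)$ are local coordinates, depending smoothly on $\pi$. In these coordinates (10) takes the form

$$\dddot q=\Phi(q,\dot q,\ddot q;\pi),\qquad \Phi(0,0,0;\pi)=0,$$

with $\Phi$ smooth. By (14), the linear part of $\Phi$ at $\pi_\delta$ is $-\delta^2\dot q-\sqrt2c\,\delta^3q$.

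**The quadratic coefficient.** At a point with $\dot q=\ddot q=0$ we have $r=1/u$ and $\dot r=0$. By (12), $w=r^2$. At such a point,

$$\dddot q=-pu\,\ddot r=-\frac{pk\,\dot w}{r^2}=-\frac{pk\kappa\,(y-r)}{r^2}.$$

Define

$$\Psi(r)=\frac{\ell}{p\,r}+\Big(1+\frac k\nu\Big)r+\frac k\kappa r^2.$$

Then (11) says that $\frac k\nu(y-r)=\Psi(1)-\Psi(r)$. Therefore

$$\Phi(q,0,0;\pi)=p\nu\kappa\,\frac{\Psi(r)-\Psi(1)}{r^2},\qquad r=\frac1{1+q}.$$

At $\pi_0$ we have $\Psi'(1)=-\frac{49}3+1+\frac{23}6+\frac{23}2=0$. Hence

$$\Phi(q,0,0;\pi_0)=bq^2+O(q^3),\qquad b=p\nu\kappa\Big(\frac\ell p+\frac k\kappa\Big)>0.$$

**Rescaling.** At the parameter $\pi_\delta$, substitute

$$q(t)=-\frac{\delta^3}{2b}\,X(\delta t).$$

The terms $\dddot q$, $\delta^2\dot q$, $\delta^3q$ and $bq^2$ all have order $\delta^6$. Every other term of $\Phi$ is $O(\delta^7)$ on bounded sets of $(X,X',X'')$. We obtain

$$X'''+X'+\sqrt2\,c\,X+\tfrac12X^2=\delta\,\mathcal R(X,X',X'',\delta).$$

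By Taylor's theorem, on any fixed bounded set $\mathcal R$ is smooth up to $\delta=0$. At $\delta=0$ this equation is (13), with $\xi=X+\sqrt2c$.

By the regular case of Lemma 3, system (10) has (C) for small $\delta>0$. The orbits concerned lie near $(1,1,1)$, so they are in the positive region. Proposition 6 transfers (C) to (1) for every $n\ge3$. Property (C) is open in the parameters, and the Birkhoff–Smale theorem gives the horseshoe. This proves Theorem 2(b). ∎

## 5. What is not settled

The proofs use widely separated rate constants and do not estimate the size of the parameter regions. The horseshoes are invariant sets, and we do not claim that they are attractors. We also do not decide whether the two-site cycle has periodic orbits that arise without a Hopf bifurcation.
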